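# Beyond the effective coupling in a generalized Lieb-Liniger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veksler and Fishman argued that a dilute one-dimensional Bose gas with one repulsive and two attractive δ-functions reduces to a Lieb-Liniger gas of coupling $c_{\rm eff}$, with an error proportional to the range $l$ of the potential. We treat this model rigorously when the repulsion is strong. Near the zero of $c_{\rm eff}$ the error is much larger: it is a universal three-body term of order $1/|\ln l|$, which we determine for every energy level. We also obtain the equation of state for all $c_{\rm eff}\ge0$, and show that no number of particles binds unless $c_{\rm eff}<0$. For small negative $c_{\rm eff}$ the system is self-bound but does not collapse, and we find its binding energy per particle.

## I. INTRODUCTION

Few interacting many-body systems can be solved, and the model of Lieb and Liniger (LL) [1] has therefore become the reference point for bosons on a line. Its particles interact only on contact, whereas atoms have a repulsive core and an attractive tail. Veksler and Fishman [2] examined the effect of such a tail using the Hamiltonian ($\hbar=2m=1$)

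$$H=-\sum_{j=1}^N\partial_j^2+\sum_{i<j}\Big[c_0\,\delta(x_j-x_i)+c_l\,\delta(|x_j-x_i|-l)\Big],\qquad c_0>0>c_l, \tag{1}$$

on a ring of length $L$. They argued that the low-lying states of the dilute gas are those of the LL model with pair potential $c_{\rm eff}\,\delta(x)$, where

$$c_{\rm eff}=\frac{c_0+2c_l+c_0c_l\,l/2}{1-c_l\,l/2-c_0c_l\,l^2/8}. \tag{2}$$

Assuming differentiability in $l$, they estimated the relative error as $Nl/L$. They called the dilute gas stable for $c_{\rm eff}>0$ and unstable for $c_{\rm eff}<0$, and left the dense gas open.

The closest rigorous results are the following. Agerskov, Reuvers and Solovej [3] expanded the ground state energy for nonnegative potentials in the Tonks–Girardeau regime. Convergence to the LL Hamiltonian at fixed $N$ is known for potentials $l^{-1}v(x/l)$, whose effective coupling is $\int v$ [4,5]. Threshold states of one-dimensional few-body systems were studied in [6]. None of these works gives the energy near the zero of (2), where two particles have a zero-energy resonance.

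At this point, effective field theory predicts a logarithmically weak three-body force. Valiente [7] derived it for three bosons and tested it numerically. Pastukhov [8] treated a gas with an explicit three-body repulsion perturbatively, and liquids stabilized by such a force were proposed in [9,10]. Our logarithmic terms agree with [7,8] where they overlap. Here they are proved from the pair potential, for any number of particles.

We assume $c_0l\ge K$, where $K$ is a large absolute constant, and obtain three results.

1. At fixed $N$ and $c_{\rm eff}L$, the LL levels are shifted by $2\sqrt3\pi/\ln(L/l)$ times the three-body contact operator. The estimate $Nl/L$ therefore fails.
2. For $c_{\rm eff}\ge0$, the energy density at low density $\rho$ is asymptotic to the LL value plus $\pi\rho^3/(\sqrt3\,|\ln\rho l|)$.
3. For $c_{\rm eff}\ge0$, $H$ is nonnegative for every $N$, at any density. As $c_{\rm eff}\uparrow0$, the binding energy per particle is asymptotic to $\frac{\sqrt3}{16\pi}c_{\rm eff}^2\,|\ln(|c_{\rm eff}|l)|$.

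Section II treats two bosons. Section III proves the many-body inequality on which the rest depends. The three results are stated precisely and proved in Sections IV, V and VI, and discussed in Section VII.

## II. TWO BOSONS

Define

$$s=\frac4{c_0},\qquad \eta=c_l+\frac2{s+l},\qquad f(y)=\min\Big\{1,\frac{s+y}{s+l}\Big\}\quad(y\ge0).$$

The even zero-energy solution equals $s+|y|$ for relative distances $|y|\le l$, and continues with slope $\eta(s+l)/2$. For a single δ-function of strength $c_{\rm eff}$ it is proportional to $4/c_{\rm eff}+|y|$. Matching the two gives

$$c_{\rm eff}=\frac{2\eta}{1-\eta l/2},\qquad 2\eta=\frac{c_{\rm eff}}{1+c_{\rm eff}\,l/4}, \tag{3}$$

which is (2). Since $\eta l<2$, the numbers $c_{\rm eff}$ and $\eta$ have the same sign.

On the line, the relative wave function $f(|y|)\phi(y)$ has energy $2\int f^2\phi'^2\,dy+\eta[\phi(l)^2+\phi(-l)^2]$. Hence two bosons bind exactly when $c_{\rm eff}<0$.

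## III. AN INEQUALITY FOR AN ARBITRARY NUMBER OF BOSONS

We take real symmetric wave functions in the Sobolev space $H^1$, and write $H[\Psi]$ for the quadratic form. It suffices to integrate over the region $x_1\le\dots\le x_N\le x_1+L$. We set

$$x_{i+N}=x_i+L,\qquad x_{ij}=x_j-x_i,\qquad y_i=x_{i,i+1},\qquad \langle W\rangle=\int W\Psi^2 .$$

In sums, the first index runs over one period. The boundary term $\delta(y_i)$ is given full weight, so the contact energy is $(2/s)\sum_i\langle\delta(y_i)\rangle$. Let

$$F=\prod_if(y_i),\qquad w_i=\frac{\mathbf 1(y_i<l)}{s+y_i}.$$

Put $\chi_i=1$ if at least two other particles lie within distance $3l$ of $x_i$, and $\chi_i=0$ otherwise.

**Proposition.** *There are absolute constants $K$ and $0<\kappa<1$ such that, for $c_0l\ge K$, $\eta l\ge-\kappa$, $N\ge3$ and $L\ge20l$,*

$$H[F\phi]\ge\int F^2\sum_i\Big\{[1-(1-\kappa)\chi_i]\,|\partial_i\phi|^2+\kappa\,w_iw_{i+1}\phi^2+\eta\,\delta(y_i-l)\phi^2\Big\}. \tag{4}$$

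For the proof we set $l=1$ and take $s\le1$.

### A. Two exact representations

Let $H_*$ be the Hamiltonian at $\eta=0$. Consider a vector field $A=\sum_{i<j}w_{ij}(e_j-e_i)$, where $w_{ij}$ is a function of $x_{ij}$. Completing the square, as in proofs of Hardy inequalities [11], gives

$$H_*[\Psi]=\|(\nabla-A)\Psi\|^2-\Big\langle \operatorname{div}A+|A|^2+\frac2{1+s}\sum_{i<j}\delta(x_{ij}-1)\Big\rangle+\sum_i\Big\langle\Big(\frac2s-A_{i+1}+A_i\Big)\delta(y_i)\Big\rangle,$$

where

$$\operatorname{div}A+|A|^2=2\sum_{i<j}(w_{ij}'+w_{ij}^2)+2\sum_{i<j<k}(w_{ij}w_{ik}+w_{ik}w_{jk}-w_{ij}w_{jk}).$$

First take $A=\nabla\ln F$, so that only $w_{i,i+1}=w_i$ is nonzero. With $D_i\Psi=F\,\partial_i(\Psi/F)$ we find

$$H_*[\Psi]=Q-\frac{2}{1+s}M,\qquad M=\sum_{j\ge i+2}\langle\delta(x_{ij}-1)\rangle, \tag{5}$$

$$Q=\sum_i\Big\{\|D_i\Psi\|^2+\big\langle2w_iw_{i+1}+(w_{i-1}+w_{i+1})\delta(y_i)\big\rangle\Big\}.$$

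The negative term is the attraction between particles that are not neighbors. It is not small.

The second choice removes most of this term. Let

$$z_{ij}=x_{ij}+(j-i)s,\qquad w_{ij}=\frac{\mathbf 1(x_{ij}<1)}{z_{ij}}.$$

This is the field $A=\nabla\ln\tilde F$ with $\tilde F=\prod_{i<j}\min\{1,\,z_{ij}/(1+(j-i)s)\}$.

Since $z_{ik}=z_{ij}+z_{jk}$, the three-body bracket vanishes for $x_{ik}<1$. This is Calogero's identity [12], applied to shifted coordinates. At $y_i=0$,

$$\frac2s-A_{i+1}+A_i=\sum_{m<i}(w_{mi}-w_{m,i+1})+\sum_{m>i+1}(w_{i+1,m}-w_{im})\ge0 .$$

Therefore

$$H_*[\Psi]=\tilde Q-\sum_{j\ge i+2}\mu_{j-i}\langle\delta(x_{ij}-1)\rangle,\qquad \mu_k=\frac2{1+s}-\frac2{1+ks}\le2\min\{1,ks\}. \tag{6}$$

Here $\tilde Q$ is the sum of $\sum_i\|\tilde D_i\Psi\|^2$ with $\tilde D_i\Psi=\tilde F\partial_i(\Psi/\tilde F)$, a nonnegative boundary term, and $\langle U\rangle$, where

$$U=2\sum_{i<j<k}w_{ij}w_{jk}\,\mathbf 1(x_{ik}>1).$$

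Where $\chi_i=0$ we have $D_i\Psi=\tilde D_i\Psi$. So $Q$ and $\tilde Q$ share the part $G=\sum_i\|(1-\chi_i)D_i\Psi\|^2$. Put $Q_0=Q-G$ and $\tilde Q_0=\tilde Q-G$. Comparing (5) and (6) gives

$$Q_0\le\tilde Q_0+2M. \tag{7}$$

Let $\nu_j$ be the number of particles in $[x_j-5,x_j+5]$. Split $M=M_{\le n}+M_{>n}$ according to whether $\nu_j\le n$ or $\nu_j>n$. Both parts will be estimated using

$$\phi(0)^2\le\frac2r\int_0^r\phi^2\,dt+2r\int_0^r\phi'^2\,dt. \tag{8}$$

### B. Sparse configurations

**Lemma 1.** *$M_{\le n}\le C_n\tilde Q_0$, where $C_n$ depends only on $n$.*

*Proof.* Take a configuration with $x_{ij}=1$, $j\ge i+2$ and $\nu_j\le n$. One of $y_i$, $y_{j-1}$ is at most $1/2$. The two cases are mirror images, so assume $y_i\le1/2$.

Let $p\le i$ be the largest index with $y_{p-1}\ge1/n$. Since $\nu_j\le n$, we have $x_p>x_i-1$. Move the particles $p,\dots,i$ to the left by $t\in[0,1/(4n)]$. The order is preserved, and the following hold along the path.

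- The triple $(i,i+1,j)$ contributes at least $2/(1+n)^2$ to $U$.
- Each moving particle is within distance 3 of $x_{i+1}$ and $x_j$, so it has $\chi=1$.
- At most $n^2$ factors of $\tilde F$ decrease, each to no less than $3/4$ of its initial value.

Applying (8) to $\Psi/\tilde F$ along the path gives

$$\Psi^2\big|_{t=0}\le C_n\int_0^{1/(4n)}\Big(w_{i,i+1}w_{i+1,j}\Psi^2+\sum_{m=p}^i\chi_m|\tilde D_m\Psi|^2\Big)dt .$$

Now integrate over the hyperplane $x_{ij}=1$. For fixed $(i,j,p)$, the map from the starting point and $t$ to the configuration is injective with unit Jacobian, because $x_{ij}=1+t$. At a given configuration, each term of $\tilde Q_0$ is used by at most $n^3$ choices of $(i,j,p)$. Summing proves the lemma. ∎

### C. Crowded configurations

The next bound is in the spirit of local exclusion estimates [13].

**Lemma 2.** *If $s\le\zeta\le1$ and $n\ge176/\zeta$, then $M_{>n}\le C\zeta Q_0$ with an absolute constant $C$.*

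*Proof.* Let $I_i=[x_{i-1},x_{i+1}]$, $d_i=|I_i|$, and $S=\sum_id_i^{-1}\mathbf 1(d_i\le\zeta)$. We first show that

$$\langle S\rangle\le C\zeta Q_0. \tag{9}$$

If $s\le d_i\le\zeta$, then $2w_{i-1}w_i\ge1/(2d_i^2)\ge1/(2\zeta d_i)$, which suffices.

If $d_i<s$, fix all coordinates except $x_i$. Then $F$ varies by a factor of at most 4 on $I_i$, $\chi_i=1$, and $w_{i-1}\ge1/(2s)$. The fundamental theorem of calculus, applied to $\Psi/F$, gives

$$\frac1{d_i}\int_{I_i}\Psi^2\,dx_i\le Cs\Big(w_{i-1}\Psi^2\big|_{y_i=0}+\int_{I_i}|D_i\Psi|^2dx_i\Big).$$

This proves (9).

Next let $j\ge i+2$, $\nu_j>n$ and $t_j:=x_j-1\in I_i$. Put $r_{ij}=\min\{\zeta,d_i,d_j\}$. Let $J_{ij}$ be the interval of length $r_{ij}/4$ that starts at $t_j$ and points toward the farther end of $I_i$.

As $x_i$ moves through $J_{ij}$, one adjacent gap grows and the other keeps at least half its length. Since $f$ is concave and increasing, $F$ keeps at least half its initial value. Moreover $\chi_i=1$ and $\nu_j$ is unchanged. By (8),

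$$\Psi^2\big|_{x_i=t_j}\le C\int_{J_{ij}}\big(r_{ij}\,\chi_i|D_i\Psi|^2+r_{ij}^{-1}\Psi^2\big)dx_i . \tag{10}$$

We sum the two coefficients at a fixed configuration.

*The gradient term.* For given $i$, the contributing $t_j$ lie within $\zeta$ of $x_i$. The two outermost ones contribute at most $\zeta$ each, and the others have $\sum d_j\le4\zeta$. Hence $\sum_jr_{ij}\le6\zeta$.

*The second term.* Use

$$r_{ij}^{-1}\le\zeta^{-1}+d_i^{-1}\mathbf 1(d_i\le\zeta)+d_j^{-1}\mathbf 1(d_j\le\zeta).$$

Almost everywhere, each $t_j$ lies in at most two intervals $I_i$. For given $i$, all but two of the $j$ with $t_j\in I_i$ satisfy $d_j\le d_i$. Consequently

$$\sum_{i,j}r_{ij}^{-1}\le6S+2\zeta^{-1}\,\#\{j:\nu_j>n\}.$$

To bound the last count, divide the ring into equal cells of length between 1 and 2. To each cell containing a particle with $\nu_j>n$, assign the most populated cell within distance 5 of it, possibly itself. That cell holds $m>n/11$ particles, and no cell is assigned more than 13 times.

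Its $m-2$ inner particles have $\sum d_i\le4$. So at least $m/4$ of them have $d_i\le16/m\le\zeta$, and each of these contributes at least $1/\zeta$ to $S$. It follows that $\zeta^{-1}\#\{j:\nu_j>n\}\le52S$.

Summing (10) therefore gives $M_{>n}\le C(\zeta Q_0+\langle S\rangle)$, and (9) completes the proof. ∎

### D. Proof of the Proposition

Choose $\zeta_0$ with $C\zeta_0\le1/4$ in Lemma 2, and a corresponding $n_0$. For $s\le\zeta_0$, inequality (7) and the two lemmas give $Q_0\le(1+2C_{n_0})\tilde Q_0+Q_0/2$. Hence

$$Q_0\le C'\tilde Q_0,\qquad M\le C'\tilde Q_0,$$

with an absolute constant $C'$.

Next choose $\zeta_1\le\zeta_0$ with $2C\zeta_1C'\le1/4$, and a corresponding $n_1$. If $x_{ij}=1$ and $\nu_j\le n_1$, then $j-i\le n_1$. So for $s\le\zeta_1$ the negative term in (6) is bounded by

$$2n_1sM+2M_{>n_1}\le\big(2n_1sC'+\tfrac14\big)\tilde Q_0 .$$

This is at most $\tilde Q_0/2$ once $s$ is below an absolute constant, which defines $K$.

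Finally, $H[\Psi]=H_*[\Psi]+\eta M+\eta\sum_i\langle\delta(y_i-1)\rangle$. For $\eta\ge-1/(4C')$ we obtain

$$H[\Psi]\ge G+\frac{Q_0}{4C'}+\eta\sum_i\langle\delta(y_i-1)\rangle,$$

which implies (4) with $\kappa=1/(4C')$. ∎

## IV. THE SPECTRUM

Let $\beta=2\sqrt3\,\pi$, and define the forms

$$B_2(\psi,\psi')=\sum_{i<j}\int\delta(x_i-x_j)\,\psi\psi',\qquad B_3(\psi,\psi')=\sum_{i<j<k}\int\delta(x_i-x_j)\delta(x_j-x_k)\,\psi\psi' .$$

LL eigenfunctions are Lipschitz, so $B_3$ is defined on them. Indeed, dividing by a Lipschitz pair factor that carries the cusps leaves an elliptic equation with bounded coefficients. For Neumann conditions, one first reflects at the endpoints.

**Theorem 1.** *Fix $N\ge3$, $c_0l\ge K$ and $c_{\rm eff}L\in\mathbb R$, and let $l/L\to0$. Let $E$ be an $m$-fold eigenvalue of the LL model with coupling $c_{\rm eff}$. Let $b_1\le\dots\le b_m$ be the eigenvalues of $B_3$ on its eigenspace. Then the $m$ eigenvalues of $H$ with the same indices are*

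$$E+\frac{2\sqrt3\,\pi}{\ln(L/l)}\,b_a+o\Big(\frac1{L^2\ln(L/l)}\Big),\qquad a=1,\dots,m. \tag{11}$$

The LL ground state is strictly positive, so its $b_1$ is positive. The error of the LL approximation is thus of order $1/\ln(L/l)$, far larger than $Nl/L$. At $c_{\rm eff}=0$ the potential can be held fixed while $L\to\infty$, and the ground state energy is asymptotic to $2\sqrt3\pi\binom N3/[L^2\ln(L/l)]$.

We prove a slightly more general statement, which Section V also needs. For $n$ ordered particles in $[0,h]$, put $x_0=0$, $x_{n+1}=h$ and $F=\prod_{i=0}^nf(y_i)$. Define the *block form*

$$q[\phi]=\int F^2\Big\{a|\nabla\phi|^2+\kappa\sum_{i=1}^{n-2}w_iw_{i+1}\phi^2+\eta\sum_{i=1}^{n-1}\delta(y_i-l)\phi^2\Big\}, \tag{12}$$

with free boundary conditions. Here $a=\kappa$ if one of $y_0,\dots,y_n$ is at most $3l$, and $a=1$ otherwise.

**Lemma 3.** *Fix $n\ge3$ and $c_0l\ge K$. Let $q$ be either $H[F\phi]$ for $n$ particles on the unit ring, or (12) with $h=1$. Regard it as a form in $L^2(F^2dx)$. Let $l\to0$ and $2\eta\to c\in\mathbb R$, and put*

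$$\epsilon=1/\ln(1/l),\qquad t=\epsilon+|2\eta-c|.$$

*Let $E$ be an eigenvalue of the LL model with coupling $c$, with periodic or Neumann conditions respectively, and let $V$ be its eigenspace. Then the corresponding eigenvalues of $q$ are $E+\lambda_a+o(t)$, where the $\lambda_a$ are the eigenvalues of $(2\eta-c)B_2+\beta\epsilon B_3$ on $V$.*

By (3), $2\eta-c_{\rm eff}=O(l)$ on the unit ring, so Theorem 1 follows by scaling. The proof uses a logarithmic cutoff, as is done for the two-dimensional Bose gas [14] and for domains with small holes [15].

*Proof.* We work with symmetric functions on the full configuration space. Constants may depend on $n$, $c$, $c_0l$ and $E$. The weight $F$ lies between a positive constant and 1.

For a triple $\alpha$ of particles, let $R_\alpha$ be the distance to the set where they coincide. In terms of their center of mass $\bar x$, the volume element is $\sqrt3\,d\bar x\,R_\alpha dR_\alpha\,d\varphi$.

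If $R_\alpha<l/2$, then two consecutive gaps are shorter than $l$. So (4) or (12), together with the trace inequality for the η-term, gives for a suitable $C$

$$\|v\|_*^2:=q[v]+C\|Fv\|^2\ \ge\ C^{-1}\Big(\|v\|_{H^1}^2+l^{-2}\sum_\alpha\int_{R_\alpha<l/2}v^2\Big). \tag{13}$$

If $u$ vanishes wherever $\min_\alpha R_\alpha\le3l$, the three-body terms in (5) and (12) drop out. Then

$$q(u,v)=\int aF^2\,\nabla u\cdot\nabla v+\eta\sum_{i<j}\int\delta(|x_i-x_j|-l)F^2uv, \tag{14}$$

with $a=1$ on the ring.

*Step 1: the cutoff.* Put $b=\sqrt\epsilon$. Let $\theta_\alpha$ equal 0 for $R_\alpha\le3l$, equal 1 for $R_\alpha\ge b$, and be linear in $\ln R_\alpha$ in between. Set $\theta=\min_\alpha\theta_\alpha$.

Let $\Sigma$ be the set where some particle is within $3l$ of another particle or of an endpoint. Outside $\Sigma$ we have $a=F=1$. For Lipschitz $g$,

$$\int|\nabla\theta|^2g=\epsilon\beta\sum_\alpha\int_{R_\alpha=0}g\,d\bar x\,dx'+o(\epsilon), \tag{15}$$

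where $x'$ denotes the other coordinates. Also

$$\Big\|\nabla\theta-\sum_\alpha\nabla\theta_\alpha\Big\|^2=O(\epsilon b),\qquad \int_\Sigma|\nabla\theta|^2=O(\epsilon^2),\qquad \int|\nabla\theta|=O(\epsilon b). \tag{16}$$

These follow in polar coordinates. If $\theta_\alpha$ and a second cutoff both differ from 1, a particle outside $\alpha$ is confined to a set of length $O(b)$. The layer in which two particles of $\alpha$ are within $3l$ occupies an angle $O(l/R_\alpha)$.

*Step 2: approximate eigenfunctions.* Let $\psi\in V$, and write $q_E(u,v)=q(u,v)-E\int F^2uv$. In (14) with $u=\theta\psi$, replace $a$ and $F$ by 1 and move the δ-functions to contact.

By (16), the change in the gradient term is $O(\epsilon)\|\nabla v\|_{L^2(\Sigma)}$. The other changes are $O(\sqrt l)\|v\|_{H^1}$. To see this, use the trace inequality, the bound $\|v\|_{L^2(\Sigma)}\le C\sqrt l\,\|v\|_{H^1}$, and integrate $\nabla(uv)$ across the layers.

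Testing the LL equation for $\psi$ against $\theta v$ now gives

$$q_E(\theta\psi,v)=\int\nabla\theta\cdot(\psi\nabla v-v\nabla\psi)+(2\eta-c)B_2(\theta\psi,v)+O\big(\epsilon\|\nabla v\|_{L^2(\Sigma)}+\sqrt l\,\|v\|_{H^1}\big). \tag{17}$$

For $v=\theta\psi'$ with $\psi'$ Lipschitz, (15)–(17) yield

$$q_E(\theta\psi,\theta\psi')=(2\eta-c)B_2(\psi,\psi')+\beta\epsilon B_3(\psi,\psi')+o(t). \tag{18}$$

For general $v$ we claim that

$$|q_E(\theta\psi,v)|\le C(\epsilon^{3/4}+t)\|v\|_* . \tag{19}$$

The set $R_\alpha<b$ lies in a slab of width $O(b)$, so $\int_{R_\alpha<b}v^2\le Cb\|v\|_{H^1}^2$. Hence, up to $O(\sqrt{\epsilon b})\|v\|_{H^1}$, the first integral in (17) equals

$$\sum_\alpha\int\nabla\theta_\alpha\cdot\nabla g=\frac{\sqrt3}{\ln(b/3l)}\sum_\alpha\int\big[g|_{R_\alpha=b}-g|_{R_\alpha=3l}\big]\,d\varphi\,d\bar x\,dx',\qquad g=\psi v .$$

On the interval, we first discard the region where $\bar x$ is within $b$ of an endpoint, at the same cost.

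In the transverse plane, the trace and Poincaré inequalities give

$$\int g^2\big|_{R_\alpha=R}\,d\varphi\le C\Big(R^{-2}\int_{R_\alpha<R/6}g^2+\int_{R_\alpha<R}|\nabla g|^2\Big).$$

Integrate this over $\bar x$ and $x'$. The right side is $O(\|v\|_*^2)$ for $R=3l$, by (13), and $O(b^{-1}\|v\|_*^2)$ for $R=b$. Since $\sqrt{\epsilon b}=\epsilon/\sqrt b=\epsilon^{3/4}$, this proves (19).

*Step 3: convergence of the eigenvalues.* By (18) and the min-max principle, the upper limit of the $k$-th eigenvalue of $q$ is at most the $k$-th LL eigenvalue.

By (13), the first $k$ normalized eigenfunctions of $q$ are bounded in $H^1$. Along a subsequence their eigenvalues converge, and they converge in $L^2$ to orthonormal functions. Insert them for $v$ in (19). Each limit is then orthogonal to every LL eigenfunction whose eigenvalue differs from its own limiting eigenvalue, so it is an LL eigenfunction. This gives the opposite inequality.

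*Step 4: the correction.* Let $\Pi$ project onto the eigenfunctions of $q$ whose eigenvalues tend to $E$. By Step 3, the rest of the spectrum stays away from $E$. The spectral theorem and (19) then give

$$\|(1-\Pi)\theta\psi\|_*\le C(\epsilon^{3/4}+t)=o(\sqrt t).$$

Thus (18) remains true for the projected functions $\Pi\theta\psi$. An orthonormal basis of $V$ is mapped to an asymptotically orthonormal basis of the range of $\Pi$, and the lemma follows. ∎

## V. GROUND STATE ENERGY

Let $\rho^3e_{LL}(\gamma)$ be the energy density of the LL gas with pair potential $c\,\delta(x)$, where $\gamma=c/(2\rho)$. We use these standard facts [1,16,17]:

- The thermodynamic limit is the same for periodic, Neumann and Dirichlet conditions, and is convex in $\rho$.
- $e_{LL}(\gamma)\sim\gamma$ as $\gamma\to0$, and $e_{LL}(\gamma)\to\pi^2/3$ as $\gamma\to\infty$.

Let $E_0$ be the ground state energy of (1). Denote by $e(\rho)$ any limit point of $E_0/L$ as $L\to\infty$ with $N/L\to\rho$.

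**Theorem 2.** *Fix $c_0l\ge K$. As $\rho l\to0$, uniformly over all $c_l<0$ with $c_{\rm eff}\ge0$,*

$$e(\rho)=(1+o(1))\,\rho^3\Big[e_{LL}(\gamma)+\frac{\pi}{\sqrt3\,|\ln\rho l|}\Big],\qquad\gamma=\frac{c_{\rm eff}}{2\rho}. \tag{20}$$

In particular, the LL reduction is correct to leading order if and only if $\gamma|\ln\rho l|\to\infty$.

Choose units with $\rho=1$, so that $l\to0$, and put $\epsilon=1/\ln(1/l)$. It suffices to treat sequences along which $\gamma\to\gamma_\infty\in[0,\infty]$.

### A. Lower bound

Fix $n\ge3$. Freeze every $(n+1)$-th particle, together with any particles left over. This leaves $P=\lfloor N/(n+1)\rfloor$ blocks of $n$ mobile particles. Their lengths satisfy $\sum h_k\le L$.

The weight $F$ factorizes over the blocks. For $\eta\ge0$, dropping nonnegative terms in (4) leaves a sum of block forms (12). If $\mathcal E(h)$ is the lowest eigenvalue of (12), then

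$$E_0\ge\inf\Big\{\sum_{k=1}^P\mathcal E(h_k):\ \sum_kh_k\le L\Big\}. \tag{21}$$

Consider any sequence of bounded lengths $h$, with $2\eta\to c$. Up to subsequences there are three cases.

(i) If $h/l$ stays bounded, then $\mathcal E(h)\ge{\rm const}/l^2$. This follows from the Poincaré inequality, since the three-body term in (12) is of order $l^{-2}$ on a fixed fraction of the configurations.

(ii) If $h/l\to\infty$ and $\eta h\to0$, then Lemma 3, rescaled to unit length, gives

$$\mathcal E(h)=(1+o(1))\frac{2\eta}{h}\binom n2+(1+o(1))\frac{\beta}{h^2\ln(h/l)}\binom n3 . \tag{22}$$

Here $1/\ln(h/l)\ge(1-o(1))\epsilon$.

(iii) If $h\to h_\infty>0$, then $\mathcal E(h)$ tends to the Neumann LL energy $E^{\rm Neu}(n,h_\infty,c)$, again by Lemma 3.

*The case $\gamma_\infty=0$.* Let $T$ be the tangent at $h=n+1$ to the convex decreasing function

$$W(h)=\frac{2\eta}{h}\binom n2+\frac{\beta\epsilon}{h^2}\binom n3 .$$

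It is bounded above for $h>0$, and negative for $h>2(n+1)$. By (i), (ii) and $\mathcal E\ge0$, we have $\mathcal E(h)\ge(1-o(1))T(h)$ uniformly in $h>0$. So (21) gives

$$e\ge(1-o(1))\frac{W(n+1)}{n+1}.$$

For large $n$, the quotient approaches $\eta+\beta\epsilon/6$ in relative terms. Since $\eta\sim\gamma$ and $\beta/6=\pi/\sqrt3$, this is the lower bound in (20).

*The case $0<\gamma_\infty<\infty$.* The functions $E^{\rm Neu}(n,nv,c)/n$ decrease in $v$. As $n\to\infty$ they converge to $u(v)=v^{-2}e_{LL}(\gamma_\infty v)$, and by monotonicity the convergence is locally uniform. The function $u$ is convex and decreases from $\infty$ to 0.

Let $T$ be a supporting line of $u$ at $v=1$, and let $\zeta>0$. For large $n$ we have $E^{\rm Neu}(n,nv,c)\ge n(T(v)-\zeta)$ for all $v>0$. Small $v$ is covered by monotonicity, and large $v$ by $T<0$.

By (i)–(iii), $\mathcal E(nv)\ge n(T(v)-2\zeta)$ for all $v$ once $l$ is small. Insert this in (21), and then let $n\to\infty$ and $\zeta\to0$. The result is $\liminf e\ge e_{LL}(\gamma_\infty)$.

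*The case $\gamma_\infty=\infty$.* This follows from the previous case, because $H$ increases with $\eta$.

### B. Upper bound

Let $\psi$ be a symmetric Lipschitz function on $[0,h]^n$ that vanishes on the boundary. Take $\Psi=F\theta\psi$, where $F$ now involves only the $n-1$ gaps between particles. By (14),

$$H[\Psi]\le\|\nabla(\theta\psi)\|^2+\eta\sum_{i<j}\int\delta(|x_i-x_j|-l)F^2\theta^2\psi^2 . \tag{23}$$

Copies of $\Psi$ placed in intervals separated by $2l$ do not interact. With $h=n-1$, such copies accommodate density 1 on a large ring, and leftover particles cost a bounded energy.

*The case $0<\gamma_\infty<\infty$.* Take a smooth approximation to the Dirichlet LL ground state as $\psi$. As $l\to0$, the right side of (23) tends to its LL energy, and $\|\Psi\|\to\|\psi\|$. Letting $n\to\infty$ gives $\limsup e\le e_{LL}(\gamma_\infty)$.

*The case $\gamma_\infty=\infty$.* The ground state of hard rods of diameter $l$ does not feel the potential. It gives $e\le(\pi^2/3)(1-l)^{-2}$ [18].

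*The case $\gamma_\infty=0$.* For later use, let $\eta\to0$ with either sign, and let $n/h$ tend to any $\rho_0>0$. Take $n=\lceil\epsilon^{-2}\rceil$, and use $b=1/n$ in the cutoff. Let $\psi=\prod_ig(x_i)$, where $g$ is normalized, linear within distance 1 of the endpoints, and constant elsewhere. Then

$$\max g^2=\frac{1+o(1)}h,\qquad\|\nabla\psi\|^2=O(1)=o(\epsilon n).$$

Since $|\nabla\theta|^2\le\sum_\alpha|\nabla\theta_\alpha|^2$,

$$\|\psi\nabla\theta\|^2\le\binom n3\frac{\beta h\max g^6}{\ln(b/3l)}=(1+o(1))\frac{\beta}{6}\,\epsilon\rho_0^2\,n .$$

Under the measure $\psi^2dx$, the set where $F\theta\ne1$ has probability $O(nl+nb^2)$. Conditioned on $|x_i-x_j|=l$, its probability is $O(nl+nb^2+b)$. Both tend to zero. Therefore

$$\frac{H[\Psi]}{n\|\Psi\|^2}\le\eta\rho_0+\frac{\pi}{\sqrt3}\,\epsilon\rho_0^2+o(|\eta|+\epsilon). \tag{24}$$

With $\rho_0=1$ this completes the proof of Theorem 2. ∎

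## VI. REGIME OF STABILITY

Let $E_N$ be the bottom of the spectrum of (1) on the infinite line. The largest binding energy per particle is

$$\mathcal B=\sup_N(-E_N/N).$$

Since $E_N$ is subadditive, $\mathcal B$ is also the limit of $-E_N/N$.

**Theorem 3.** *(a) Suppose that $c_0l\ge K$, or that $|c_l|\le2c_0/(4+K)$. Then $\mathcal B=0$ if and only if $c_{\rm eff}\ge0$.*

*(b) At fixed $c_0l\ge K$, as $c_{\rm eff}\,l\uparrow0$,*

$$\mathcal B=(1+o(1))\,\frac{\sqrt3}{16\pi}\,c_{\rm eff}^2\,\ln\frac1{|c_{\rm eff}|\,l}. \tag{25}$$

*Proof of (a).* If $c_{\rm eff}<0$, two particles bind, by Section II.

If $c_{\rm eff}\ge0$ and $c_0l\ge K$, then (4) gives $H\ge0$ for all $N\ge3$ and $L\ge20l$. This includes compactly supported wave functions on the line. The case $N=2$ is covered by Section II.

Under the second hypothesis, note that $c_{\rm eff}\ge0$ means $|c_l|/c_0\le2/(4+c_0l)$. The potential is therefore $t$ times a potential with $c_{\rm eff}=0$ and $c_0l\ge K$, for some $t\le1$. So $H$ is a convex combination of a nonnegative Hamiltonian and the kinetic energy.

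*Proof of (b).* Choose the unit of length so that $|c_{\rm eff}|=\epsilon=1/\ln(1/l)$. Then $l\to0$ and $2\eta\sim-\epsilon$, and (25) becomes $\mathcal B\sim\sqrt3\,\epsilon/(16\pi)$.

The trial state (24) with $\rho_0=\sqrt3/(4\pi)$ gives the lower bound on $\mathcal B$.

For the upper bound, the terms containing $\eta$ can no longer be dropped. We instead average the block decomposition over the $N$ cyclic shifts of the frozen labels. Each gap lies between two mobile particles for exactly $P(n-1)$ shifts. Thus (21) holds with the block coupling $\eta N/[P(n-1)]$. For large $N$, it holds with the more negative value $\eta(n+2)/(n-1)$.

For $h$ below any fixed $h_{\max}$, use (i) and (ii) and minimize (22) over $h$. This gives

$$\mathcal E(h)\ge-(1+o(1))\,\epsilon\,\Big(\frac{n+2}{n-1}\Big)^2\frac{\binom n2^2}{4\beta\binom n3}. \tag{26}$$

For $h\ge h_{\max}$, use the trace inequality

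$$\int\delta(y_i-l)\phi^2\le C_n\big(h^{-1}\|\phi\|^2+\|\phi\|\,\|\nabla\phi\|\big).$$

It gives $\mathcal E(h)\ge-C(\epsilon/h+\epsilon^2)$, with $C$ depending only on $n$ and $c_0l$. If $h_{\max}$ is large enough, (26) therefore holds for all $h$.

The resulting bound on $E_0$ does not depend on $L$, so it applies on the line. Divide (26) by $n+1$ and let $n\to\infty$. We obtain

$$\mathcal B\le(1+o(1))\frac{3\epsilon}{8\beta}=(1+o(1))\frac{\sqrt3\,\epsilon}{16\pi},$$

which completes the proof. ∎

## VII. SUMMARY AND DISCUSSION

For strong repulsion, the effective coupling (2) of Veksler and Fishman correctly locates the onset of binding, for every particle number and with no assumption of diluteness. It also gives the limiting spectrum. Near its zero, however, it is not the only relevant parameter. The pair potential generates a repulsive three-body term of strength $2\sqrt3\pi/|\ln l|$, whose coefficient does not depend on $c_0l$.

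This term sets the error of the LL levels in (11), and it dominates the equation of state (20) when $\gamma\ll1/|\ln\rho l|$. It also changes the attractive side. The attractive LL gas has an energy of order $-N^3$, while (25) shows that the energy of (1) stays proportional to $N$ for small negative $c_{\rm eff}$.

The results have two limitations.

- The constant $K$ has not been computed, and the proof gives a very large value. The zero crossing at $c_l=-c_0/4$ plotted in [2] has $c_0l=4$ and is not covered. The assumption $c_0l\ge K$ enters only through the Proposition, so proving (4) for smaller $c_0l$ would extend all three theorems.
- At fixed $\gamma>0$, the logarithmic term in (20) is smaller than the remainder. Equation (11) suggests that its coefficient should then be multiplied by the local three-body correlation of the LL gas. We have proved this only at fixed $N$.

## References

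[1] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[2] H. Veksler and S. Fishman, *A generalized Lieb-Liniger model*, arXiv:1508.02011.

[3] J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2203.17183.

[4] M. Griesemer, M. Hofacker and U. Linden, arXiv:1908.05705.

[5] G. Basti, C. Cacciapuoti, D. Finco and A. Teta, arXiv:1803.08358.

[6] S. Barth, A. Bitter and S. Vugalter, arXiv:2010.08452.

[7] M. Valiente, arXiv:1902.01643.

[8] V. Pastukhov, arXiv:1807.07106.

[9] A. Pricoupenko and D. S. Petrov, arXiv:1802.02113.

[10] I. Morera, B. Juliá-Díaz and M. Valiente, arXiv:2103.16499.

[11] D. Lundholm, arXiv:1101.2653.

[12] F. Calogero, J. Math. Phys. **10**, 2191 (1969).

[13] D. Lundholm and J. P. Solovej, arXiv:1301.3436.

[14] E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).

[15] G. Courtois, J. Funct. Anal. **134**, 194 (1995).

[16] E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation* (Birkhäuser, 2005).

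[17] D. W. Robinson, *The Thermodynamic Pressure in Quantum Statistical Mechanics* (Springer, 1971).

[18] M. Girardeau, J. Math. Phys. **1**, 516 (1960).
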